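# A short martingale proof of the Berry–Esseen theorem for inhomogeneous Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolgopyat and Hafouta proved that bounded additive functionals of uniformly elliptic inhomogeneous Markov chains satisfy the central limit theorem at the optimal rate $1/\sigma_N$, however slowly the variance $\sigma_N^2$ grows. We give a short proof based on the Doob decomposition of the logarithm of the conditional moment generating function. Its only outside ingredients are the Schwarz lemma and Esseen's smoothing inequality. It needs only $\phi$-mixing and gives an explicit constant, linear in the mixing time. We also give self-contained proofs of their Edgeworth expansions, two of them without ellipticity.

## 1. Introduction

### 1.1. The main theorem

Let $(X_n)_{n\ge1}$ be a Markov chain with arbitrary measurable state spaces, time-dependent transition kernels and any initial law. Let $Y_n=f_n(X_n,X_{n+1})$ be real, with $\mathbb EY_n=0$ and $|Y_n|\le K$. Put
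$$S_N=Y_1+\dots+Y_N,\qquad \sigma_N^2=\operatorname{Var}S_N,\qquad \chi_N(\xi)=\mathbb Ee^{i\xi S_N}.$$
Let $\Phi$ be the standard normal distribution function. All functions below are measurable.

We assume that there is an integer $\tau\ge1$ such that, for all $n$ and all bounded complex $h$,
$$\big\|\mathbb E[h(X_{n+\tau})\mid X_n]-\mathbb Eh(X_{n+\tau})\big\|_\infty\le\tfrac12\|h(X_{n+\tau})\|_\infty .\tag{M}$$
Every $\phi$-mixing chain satisfies (M) for some $\tau$. Iterating (M) gives
$$\big\|\mathbb E[h(X_k)\mid X_n]-\mathbb Eh(X_k)\big\|_\infty\le2^{-j}\|h(X_k)\|_\infty\qquad(k\ge n+j\tau,\ j\ge1).\tag{1}$$

**Theorem 1.** *Under (M), for every $N$ with $\sigma_N>0$,*
$$\sup_{x\in\mathbb R}\big|\mathbb P(S_N\le x\sigma_N)-\Phi(x)\big|\le\frac{3000\,\tau K}{\sigma_N}.$$

This contains the Berry–Esseen theorem of Dolgopyat and Hafouta [DH1, Theorem 1]. Their ellipticity condition says that every two-step kernel dominates $\varepsilon_0$ times a probability measure that does not depend on the starting point. Such a kernel multiplies the diameter of the range of a function by at most $1-\varepsilon_0$. Hence (M) holds with
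$$\tau=2\lceil\varepsilon_0^{-1}\log4\rceil\le5/\varepsilon_0 .$$
Centering the summands at most doubles their bound. So the constant depends only on $\varepsilon_0$ and that bound, as in [DH1]. Their upper bound on the transition densities is not needed.

The linear dependence on $\tau$ is optimal. If the $Y_n$ are independent fair signs, each repeated $\tau$ times, then $S_N$ has an atom of order $\tau/\sigma_N$ whenever $\tau$ divides $N$.

### 1.2. Edgeworth expansions

Suppose that $\sigma_N\to\infty$. The *Edgeworth expansion of order $r\ge1$* holds if
$$\sup_x\Big|\mathbb P(S_N\le x\sigma_N)-\Phi(x)-\Phi'(x)\sum_{j=1}^r\sigma_N^{-j}P_{j,N}(x)\Big|=o(\sigma_N^{-r}).$$
Here $P_{j,N}$ are the usual polynomials formed from the cumulants of $S_N$. We define them in §3.1 and show that their degrees and coefficients are bounded in $N$.

Call $(f_n)$ *reducible* if there are $h>0$, integer-valued functions $k_n$ and constants $c_N$ such that the sequence $S_N-h\sum_{n\le N}k_n(X_n,X_{n+1})-c_N$ is tight. Otherwise call it *irreducible*.

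**Theorem 2.** *Assume (M) and $\sigma_N\to\infty$. The expansion of order $r$ holds in each of the following cases.*

*(a) $r=1$ and $(f_n)$ is irreducible.*

*(b) $\|Y_n\|_\infty=O(n^{-\beta})$, where $0<\beta<1/2$ and $r<1/(1-2\beta)$.*

*(c) The chain lives on a compact connected Riemannian manifold, with transition densities uniformly bounded above and away from zero. The $f_n$ are uniformly $\alpha$-Hölder, where $0<\alpha\le1$ and $r(1-\alpha)<1+\alpha$.*

These statements contain Theorems 2, 4 and 6 of [DH1], in the arXiv numbering. Connectedness is implicit there, in the use of the Cheeger constant. Their Theorem 8 follows from (9) below. We do not reprove their results showing that the hypotheses are sharp.

### 1.3. Previous work

The central limit theorem is due to Dobrushin [Do], and Sethuraman and Varadhan [SV] gave a martingale proof. Statulevičius [St] proved Berry–Esseen and cumulant bounds for summands $f_n(X_n)$ in terms of the one-step ergodicity coefficient. When that coefficient is bounded below, the variance of such a sum is comparable to the sum of the variances. In our setting it can be far smaller, and this is the main difficulty.

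The proof in [DH1] has three components:

1. the complex sequential Ruelle–Perron–Frobenius theorem of Hafouta and Kifer [HK], proved with complex cones;
2. the variance and moment estimates of Dolgopyat and Sarig [DS];
3. a partition of time into blocks of comparable variance, on which the derivatives of the pressure are estimated.

In later work on expanding maps, Dolgopyat and Hafouta [DH2] simplified the first component by a perturbation argument and obtained the moment estimates from Burkholder's inequality. Ellipticity was removed from the Berry–Esseen theorem by Hafouta and Williams [HW] for $\phi$-mixing chains, and by Hafouta [Ha] for functionals of the whole path. To my knowledge, the existing proofs in this generality all use sequential spectral theory. Hafouta and Leppänen [HL] obtain the rate $1/\sigma_N$ by Stein's method, but in the Wasserstein distance $W_2$ and under $\psi$-mixing.

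Hafouta, Pathirana and Williams [HPW] prove Edgeworth expansions under a one-step minorization with additional hypotheses, and for certain $\phi$-mixing chains in random environments.

### 1.4. What is new

The main contribution is the proof of Theorem 1, given in full in Section 2. It uses none of the three components above. The true variance enters through orthogonality of martingale differences, so it is never compared with the variances of individual summands or blocks.

Section 3 replaces the structure theory of [DS] by two short lemmas. As far as I know, the bound of order $\tau K/\sigma_N$ under (M) alone is new, as are parts (a) and (b) of Theorem 2 in this generality.

Several ideas come from elsewhere. Martingale recursions for conditional cumulants appear in [LRV, FGR]. Estimate (6) is akin to the treatment of the quadratic variation in [SV]. In Section 3, the use of coboundaries and the comparison with an extremal frequency follow [DS]. Discarding an initial segment in (b) and using Cheeger's constant in (c) follow [DH1]. No result of these works is used in the proofs.

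## 2. Proof of Theorem 1

Fix $N$, and write $S=S_N$, $\sigma=\sigma_N$ and $b=100\,\tau K$.

**Proposition 3.** *On the complex disc $|z|<1/b$ we have $\mathbb Ee^{zS}=e^{\Lambda(z)}$, where $\Lambda$ is holomorphic and*
$$|\Lambda(z)|\le\tfrac32\sigma^2|z|^2 .$$

*Proof.* By scaling, assume $\tau K=1$. Fix $z$ with $|z|<1/100$.

We observe the chain every $\tau$ steps. Let $X_0$ be a constant and put $\mathbb E_j=\mathbb E[\,\cdot\mid X_0,X_1,\dots,X_{j\tau}]$, so that $\mathbb E_0=\mathbb E$. Write $S=U_0+\dots+U_{J-1}$, where $U_j$ collects the terms $Y_n$ of $S$ with $j\tau\le n<(j+1)\tau$. Then $U_j$ is a function of $X_{j\tau},\dots,X_{(j+1)\tau}$, and $|U_j|\le1$. All sums in this proof run over indices in $\{0,\dots,J-1\}$.

If each $H_k$ is a function of $X_{k\tau}$ with $|H_k|\le a$, then (1) gives
$$\sum_{k>j}|\mathbb E_jH_k-\mathbb EH_k|\le a.\tag{2}$$

Starting from $L_J=zS$, define for $j=J-1,\dots,0$
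$$D_j=L_{j+1}-\mathbb E_jL_{j+1},\qquad R_j=\log\mathbb E_je^{D_j},\qquad L_j=\mathbb E_jL_{j+1}+R_j,\tag{3}$$
using the principal logarithm. As long as the recursion is defined, it gives
$$e^{L_j}=\mathbb E_je^{zS},\qquad L_j=\mathbb E_j\Big[zS+\sum_{k\ge j}R_k\Big].\tag{4}$$

**Step 1.** *Each $R_j$ is well defined, is a function of $X_{j\tau}$, and satisfies*
$$|R_j|\le\mathbb E_j|D_j|^2\le|z|.\tag{5}$$

Suppose this holds for all indices $k>j$. By the Markov property, $H_k=z\,\mathbb E_kU_k+R_k$ is then a function of $X_{k\tau}$, bounded by $a=2|z|$. By (4),
$$D_j=z(U_j-\mathbb E_jU_j)+\sum_{k>j}(\mathbb E_{j+1}H_k-\mathbb EH_k)-\sum_{k>j}(\mathbb E_jH_k-\mathbb EH_k).$$
In the first sum, the term $k=j+1$ has modulus at most $2a$, and the remaining terms total at most $a$ by (2). The second sum has modulus at most $a$. Thus
$$|D_j|\le2|z|+4a=10|z|\le\tfrac1{10}.$$
Since $\mathbb E_jD_j=0$, Taylor's formula gives $|\mathbb E_je^{D_j}-1|\le0.6\,\mathbb E_j|D_j|^2\le0.006$. So $R_j$ is defined, and
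$$|R_j|\le\mathbb E_j|D_j|^2\le100|z|^2\le|z|.$$
The formula for $D_j$ shows that it is a function of $X_{j\tau},\dots,X_{(j+1)\tau}$. Hence $R_j$ is a function of $X_{j\tau}$, which completes the induction.

**Step 2.** Put $R=\sum_jR_j$ and $Q=\sum_j\mathbb E|R_j|$. By (5), and by (2) with $a=|z|$,
$$\|R-\mathbb ER\|_2^2\le\sum_j\mathbb E|R_j|^2+2\operatorname{Re}\sum_j\mathbb E\Big[\overline{R_j}\sum_{k>j}(\mathbb E_jR_k-\mathbb ER_k)\Big]\le3|z|Q.\tag{6}$$
We have $L_0=\mathbb ER$ by (4), and $D_j=L_{j+1}-L_j+R_j$ by (3). Summing,
$$\sum_jD_j=zS+R-\mathbb ER .$$
The $D_j$ are martingale differences, hence orthogonal. So (5) and (6) give
$$\sqrt Q\le\Big(\sum_j\mathbb E|D_j|^2\Big)^{1/2}=\|zS+R-\mathbb ER\|_2\le|z|\sigma+\sqrt{0.03\,Q}.$$
Since $Q$ is finite and $(1-\sqrt{0.03})^{-2}<3/2$, we conclude that
$$|L_0|\le Q\le\tfrac32\sigma^2|z|^2 .$$

Set $\Lambda(z)=L_0$. The finitely many operations in (3) are continuous in $L^\infty$, so $\Lambda$ is continuous. A continuous logarithm of the holomorphic function $\mathbb Ee^{zS}$ is holomorphic. ∎

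We now use **Esseen's inequality** [Fe, §XVI.3]. Let $F$ be a distribution function with mean zero and characteristic function $\chi$. Let $G$ have a bounded integrable derivative, with $G(-\infty)=0$ and $G(\infty)=1$. Suppose that $\gamma(t)=\int e^{itx}G'(x)\,dx$ is $C^1$ and $\gamma'(0)=0$. Then for every $T>0$,
$$\sup|F-G|\le\frac1\pi\int_{-T}^T\frac{|\chi(t)-\gamma(t)|}{|t|}\,dt+\frac{24\sup|G'|}{\pi T}.\tag{7}$$

*Proof of Theorem 1.* Since $\Lambda''(0)=\sigma^2$, Proposition 3 lets us write $\Lambda(z)=\sigma^2z^2\big(\frac12+\Psi(z)\big)$, where $\Psi$ is holomorphic on $|z|<1/b$, $\Psi(0)=0$ and $|\Psi|\le2$. The Schwarz lemma gives
$$|\Psi(z)|\le2b|z|.\tag{8}$$
For real $|t|\le T:=\sigma/(8b)$ we therefore have
$$\chi_N(t/\sigma)=e^{-t^2/2}e^{-t^2\Psi(it/\sigma)},\qquad|t^2\Psi(it/\sigma)|\le\frac{2b|t|^3}\sigma\le\frac{t^2}4 .$$
Using $|e^w-1|\le|w|e^{|w|}$, we get
$$|\chi_N(t/\sigma)-e^{-t^2/2}|\le\frac{2b}{\sigma}|t|^3e^{-t^2/4}.$$
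Now (7) with $G=\Phi$ bounds the distance in Theorem 1 by
$$\Big(\frac8{\sqrt\pi}+\frac{192}{\pi\sqrt{2\pi}}\Big)\frac b\sigma\le\frac{30\,b}\sigma=\frac{3000\,\tau K}{\sigma}.\qquad∎$$

## 3. Proof of Theorem 2

We continue to write $\sigma=\sigma_N$. The letters $c,C$ denote positive constants that may change from line to line. They never depend on $N$ or on the frequency $\xi$.

### 3.1. Low frequencies

We have $\Psi(z)=\sum_{k\ge3}a_kz^{k-2}$, where $k!\,\sigma^2a_k$ is the $k$-th cumulant of $S_N$. Cauchy's estimate gives $|a_k|\le2b^{k-2}$. Define $A_j$ and $P_{j,N}$ by
$$e^{w^2\Psi(ws)}=\sum_{j\ge0}A_j(w)s^j,\qquad P_{j,N}\,\Phi'=A_j\big(-\tfrac d{dx}\big)\Phi\quad(j\ge1).$$
Then $A_0=1$. For $j\ge1$, $A_j$ is a polynomial of degree at most $3j$, divisible by $w^3$. Its coefficients are universal polynomials in $a_3,\dots,a_{j+2}$, so they are bounded in $N$. For example,
$$P_{1,N}(x)=\frac{\mathbb ES_N^3}{6\sigma^2}(1-x^2).$$
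(The arXiv text of [DH1] prints $x^3-3x$, which is the corresponding polynomial for the density.)

Let $G=\Phi+\Phi'\sum_{j=1}^r\sigma^{-j}P_{j,N}$. The Fourier transform of $G'$ is
$$\gamma(t)=e^{-t^2/2}\sum_{j=0}^rA_j(it)\sigma^{-j}.$$
For $w=it\ne0$ and $|s|\le1/(8b|t|)$, (8) bounds the generating function of the $A_j$ by $e^{t^2/4}$. Cauchy's estimate in $s$ gives $|A_j(it)|\le e^{t^2/4}(8b|t|)^j$. Put $\delta=1/(16b)$. Summing the tail of the series at $s=1/\sigma$, we obtain
$$|\chi_N(t/\sigma)-\gamma(t)|\le2\Big(\frac{8b|t|}\sigma\Big)^{r+1}e^{-t^2/4}\qquad(|t|\le\delta\sigma).\tag{9}$$

Apply (7) with $T=B\sigma^r$, where $B$ is arbitrarily large. By (9), the range $|t|\le\delta\sigma$ contributes $O(\sigma^{-r-1})$. Outside that range the contribution of $\gamma$ is exponentially small. The last term of (7) is at most $C\sigma^{-r}/B$, with $C$ independent of $B$. Since $|\chi_N|$ is even, it remains to prove
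$$\int_\delta^{B\sigma^{r-1}}|\chi_N(\xi)|\,d\xi=o(\sigma^{-r})\qquad\text{for every fixed }B>\delta.\tag{10}$$

### 3.2. Two lemmas on phases

The operator in (1) has norm at most $2$ on $L^1$. By Riesz–Thorin interpolation, its $L^2$ norm is at most the geometric mean of its $L^1$ and $L^\infty$ norms:
$$\big\|\mathbb E[h(X_k)\mid X_n]-\mathbb Eh(X_k)\big\|_2\le2^{(1-j)/2}\|h(X_k)\|_2\qquad(k\ge n+j\tau).\tag{11}$$
So correlations between square-integrable variables $h_n=h_n(X_n,X_{n+1})$ decay geometrically, and every finite sum satisfies
$$\operatorname{Var}\sum_nh_n\le C\sum_n\operatorname{Var}h_n.\tag{12}$$

Put $m=3\tau$. At lag $m$, the factors in (1) and (11) are $1/8$ and $1/2$ respectively. We write $\equiv$ for congruence modulo $2\pi$. Arguments of complex numbers lie in $(-\pi,\pi]$, and $\arg0=0$.

For real $\xi$, and with $S_0=0$, put
$$u_n=\mathbb E[e^{i\xi S_{n-1}}\mid X_n],\qquad\theta_n=\arg u_n,\qquad\rho_n(\xi)=\|u_{n+1}\|_2 .$$
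By the Markov property, $u_{n+1}=\mathbb E[e^{i\xi Y_n}u_n\mid X_{n+1}]$. Thus $\rho_N(\xi)$ is nonincreasing in $N$. It is continuous in $\xi$, and $|\chi_N(\xi)|\le\rho_N(\xi)$.

Define $g_n=g_n^\xi\in(-\pi,\pi]$, a function of $(X_n,X_{n+1})$, by
$$g_n\equiv\xi Y_n+\theta_n-\theta_{n+1}.\tag{13}$$

**Lemma 4.** *For all $N$ and $\xi$, $\ \rho_N(\xi)\le\exp\big(-c\sum_{n\le N}\mathbb Eg_n^2\big)$.*

*Proof.* We may assume $\rho_N>0$. Put $v_n=u_n/\|u_n\|_2$ for $n\le N+1$, and $e_n=\|e^{i\xi Y_n}v_n-v_{n+1}\|_2$ for $n\le N$. The recursion for $u_n$ gives $\mathbb E[e^{i\xi Y_n}v_n\overline{v_{n+1}}]=\rho_n/\rho_{n-1}$. Hence $\rho_n/\rho_{n-1}=1-e_n^2/2$, and
$$\rho_N\le\exp\Big(-\tfrac12\sum_{n\le N}e_n^2\Big).\tag{14}$$

Put $s_n=e_{n-m}+\dots+e_{n-1}$, with $e_k=0$ for $k\le0$. We claim that
$$\|v_n-e^{i\theta_n}\|_2=\big\||v_n|-1\big\|_2\le4s_n .$$
Note that $\big\||v_{k+1}|-|v_k|\big\|_2\le e_k$. Since $v_1=1$, this proves the claim for $n\le m$.

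For $n>m$, it shows that $W=|v_n|-\mathbb E|v_n|$ is within $L^2$ distance $s_n$ of a function of $X_{n-m}$. So $W$ is within $s_n$ of its projection $\mathbb E[W\mid X_{n-m}]$, whose norm is at most $\frac12\|W\|_2$ by (11). Thus $\|W\|_2\le2s_n$. Also $0\le1-\mathbb E|v_n|\le\|W\|_2$, because $\|v_n\|_2=1$. The claim follows.

Consequently
$$\tfrac2\pi\|g_n\|_2\le\|e^{i\xi Y_n}e^{i\theta_n}-e^{i\theta_{n+1}}\|_2\le e_n+4s_n+4s_{n+1}.$$
Squaring and summing gives $\sum_{n\le N}\mathbb Eg_n^2\le C\sum_{n\le N}e_n^2$. Now use (14). ∎

For small summands, a congruence like (13) controls the variance. In the next lemma the phases are arbitrary.

**Lemma 5.** *Let $I$ be a finite interval of positive integers. Let $\theta_n$ be real functions of $X_n$, and let $Z_n,g_n$ be bounded real functions of $(X_n,X_{n+1})$. Suppose that $|Z_n|\le1/(8m)$ and $g_n\equiv Z_n+\theta_n-\theta_{n+1}$ for $n\in I$. Then, with $C$ depending only on $\tau$,*
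$$\operatorname{Var}\sum_{n\in I}Z_n\le C+C\sum_{n\in I}\mathbb Eg_n^2 .$$

*Proof.* Put $w_n=e^{i\theta_n}$. If $n$ and $n+m-1$ lie in $I$, then
$$|w_n-w_{n+m}|\le\tfrac18+G_n,\qquad\text{where }G_n=|g_n|+\dots+|g_{n+m-1}|.$$
Conditioning on $X_n$ and using (1) gives
$$|w_n-\mathbb Ew_{n+m}|\le\tfrac14+\mathbb E[G_n\mid X_n].$$
Define $\eta_n\in(-\pi,\pi]$ by $\eta_n\equiv\theta_n-\arg\mathbb Ew_{n+m}$. When the right side above is at most $1/2$, we have $|\eta_n|\le\pi/6$. By Chebyshev's inequality,
$$\mathbb P(|\eta_n|>\pi/6)\le16\,\mathbb EG_n^2 .$$

For $n\in I'=\{n\in I:n+m\in I\}$, put $h_n=Z_n+\eta_n-\eta_{n+1}$. Then $|h_n|\le7$, and $h_n-g_n$ is constant modulo $2\pi$. Let tildes denote an independent copy of the chain, so that $h_n-\tilde h_n\equiv g_n-\tilde g_n$. If $\eta_n,\eta_{n+1},\tilde\eta_n,\tilde\eta_{n+1}$ all lie in $[-\pi/6,\pi/6]$, then $|h_n-\tilde h_n|<\pi$, which forces $|h_n-\tilde h_n|\le|g_n-\tilde g_n|$. Therefore
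$$\operatorname{Var}h_n=\tfrac12\mathbb E(h_n-\tilde h_n)^2\le\mathbb Eg_n^2+C\,(\mathbb EG_n^2+\mathbb EG_{n+1}^2).$$
By telescoping, $|\sum_IZ_n-\sum_{I'}h_n|\le2\pi+1$. The lemma now follows from (12). ∎

### 3.3. Proof of (a)

Fix $\xi>0$. By (13) there are uniformly bounded integer-valued functions $k_n$ such that
$$\xi S_N-2\pi\sum_{n\le N}k_n(X_n,X_{n+1})=\theta_{N+1}-\theta_1+\sum_{n\le N}g_n .$$
If $\sum_n\mathbb Eg_n^2$ were finite, the right side would have bounded variance by (12), and $(f_n)$ would be reducible. So the series diverges, and Lemma 4 gives $\rho_N(\xi)\downarrow0$. By Dini's theorem, the convergence is uniform on $[\delta,B]$.

Let $\mathcal J\subset[\delta,B]$ be a closed interval of length at most $1/(8mK)$, and let $\xi_N$ maximize $\rho_N$ on $\mathcal J$. For $\xi\in\mathcal J$, subtract the congruences (13) for $\xi$ and $\xi_N$, and apply Lemma 5 with $Z_n=(\xi-\xi_N)Y_n$. This gives
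$$(\xi-\xi_N)^2\sigma^2\le C+C\sum_{n\le N}\mathbb E\big[(g_n^\xi)^2+(g_n^{\xi_N})^2\big].$$
By Lemma 4,
$$\rho_N(\xi)^2\le\rho_N(\xi)\rho_N(\xi_N)\le Ce^{-c(\xi-\xi_N)^2\sigma^2}.$$
Substituting $s=(\xi-\xi_N)\sigma$ and using dominated convergence, we get
$$\sigma\int_{\mathcal J}|\chi_N(\xi)|\,d\xi\le\int_{\mathbb R}\min\{\rho_N(\xi_N),\,Ce^{-cs^2}\}\,ds\longrightarrow0 .$$
Finitely many such intervals cover $[\delta,B]$, so (10) holds with $r=1$. ∎

### 3.4. Proof of (b)

Choose an integer $M=O(\sigma^{(r-1)/\beta})$ such that $B\sigma^{r-1}\|Y_n\|_\infty\le1/(8m)$ for all $n>M$. The hypothesis on $r$ says that $(r-1)(1-2\beta)<2\beta$. Hence
$$\sum_{n\le M}\operatorname{Var}Y_n=O(M^{1-2\beta})=o(\sigma^2).$$
By (12), for large $N$ we have $M<N$ and $\operatorname{Var}(S_N-S_M)\ge\sigma^2/2$.

For $\delta\le\xi\le B\sigma^{r-1}$, apply Lemma 5 to $Z_n=\xi Y_n$ on $M<n\le N$, and then apply Lemma 4. We obtain $|\chi_N(\xi)|\le Ce^{-c\xi^2\sigma^2}$, which implies (10). ∎

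### 3.5. Proof of (c)

Let $d$ be the distance and $\nu$ the normalized volume on the manifold. We use the classical $L^1$ Poincaré inequality, which is equivalent to positivity of the Cheeger constant [Ch, Chapter IV]: for Lipschitz $w$,
$$\int|w-\nu(w)|\,d\nu\le C\int|\nabla w|\,d\nu .$$

**Lemma 6.** *Let $u$ be a real function with $|u(y)-u(y')|\le\lambda\,d(y,y')^\alpha$, where $\lambda\ge1$. Put $\Delta=\operatorname{dist}(u,2\pi\mathbb Z)$. Then*
$$\operatorname{Var}_\nu u\le C\lambda^{1+1/\alpha}\int\Delta^2\,d\nu .$$

*Proof.* Put $\ell=\lambda^{1/\alpha}$ and $\psi(y)=\min_{y'}\{u(y')+\ell\,d(y,y')\}$. The function $\psi$ is $\ell$-Lipschitz. Since $\lambda d^\alpha=(\ell d)^\alpha\le1+\ell d$, it satisfies $u-1\le\psi\le u$.

Let $\Gamma:\mathbb R\to\mathbb R$ be continuous, equal to $2\pi k$ on $[2\pi k-2,2\pi k+2]$ for each integer $k$, and affine between these intervals. Then $\Gamma$ is $3$-Lipschitz and $|\Gamma(s)-s|\le2$. Put $w=\Gamma\circ\psi$.

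On the open set $\{\Delta<1\}$, the function $w$ is locally constant and $|w-u|=\Delta$. Elsewhere $|w-u|\le3$. So, almost everywhere,
$$|w-u|\le3\Delta,\qquad|\nabla w|\le3\ell\Delta^2 .$$
The oscillation of $w$ is at most $C\lambda$, so the Poincaré inequality gives
$$\operatorname{Var}_\nu w\le C\lambda\int|w-\nu(w)|\,d\nu\le C\lambda\ell\int\Delta^2\,d\nu .$$
Finally, $\operatorname{Var}_\nu u\le2\operatorname{Var}_\nu w+18\int\Delta^2\,d\nu$. ∎

For $n\ge2$, the density of $(X_n,X_{n+1})$ with respect to $\nu\otimes\nu$ lies between two positive constants. For $3\le n\le N$, put
$$V_n=\iint\operatorname{Var}_\nu\big(f_{n-1}(x,\cdot)+f_n(\cdot,z)\big)\,d\nu(x)\,d\nu(z).$$

Let $\xi\ge\delta$, and regard $\theta_n$ and $g_n$ as functions of the states. For fixed $x,z$, (13) gives
$$u(y):=\xi f_{n-1}(x,y)+\xi f_n(y,z)+\theta_{n-1}(x)-\theta_{n+1}(z)\equiv g_{n-1}(x,y)+g_n(y,z).$$
Apply Lemma 6 with $\lambda=C\xi$ and integrate over $x$ and $z$. This yields
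$$V_n\le C\xi^{1/\alpha-1}\big(\mathbb Eg_{n-1}^2+\mathbb Eg_n^2\big).\tag{15}$$

Next put $q_n(y)=\int f_{n-1}(x,y)\,d\nu(x)$. The function $q_n+f_n(\cdot,z)$ has mean $\nu(q_n)+q_{n+1}(z)$. Jensen's inequality in the variable $x$ therefore gives
$$\iint\big(f_n(y,z)+q_n(y)-q_{n+1}(z)-\nu(q_n)\big)^2\,d\nu(y)\,d\nu(z)\le V_n .$$
The $q_n$ are uniformly bounded and telescope along the chain. So (12) implies
$$\sigma^2\le C+C\sum_{n=3}^NV_n .$$
Together with (15) and Lemma 4, this shows that for large $N$,
$$|\chi_N(\xi)|\le\exp\big(-c\,\xi^{1-1/\alpha}\sigma^2\big)\qquad(\xi\ge\delta).$$
For $\xi\le B\sigma^{r-1}$, the right side is at most $\exp(-c\sigma^\kappa)$, where $\kappa=2-(r-1)(1/\alpha-1)$. The hypothesis $r(1-\alpha)<1+\alpha$ says exactly that $\kappa>0$. This proves (10) and completes the proof of Theorem 2. ∎
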